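\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ca}{{\mathcal C}}
\newcommand{\Do}{{\mathcal D}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ot}{\otimes}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mod}{\operatorname{Mod}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{claim}{Claim}[section]
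\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Group actions with a small twisted sector]{Group actions on 2-categories with a small twisted sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fusion category; crossed braided category; rank-finiteness; fixed-point-free automorphism}
\subjclass[2020]{18M20, 18N10}

\begin{abstract}
An action of a finite group on the 2-category of representations of a fusion category has a crossed braided center, whose components are called twisted sectors. We prove a rank-finiteness theorem for a single twisted sector. In a $G$-modular category, the rank of the sector of $g$ and the set of primes dividing the order of $g$ determine the crossed $S$-matrix of $g$ up to finitely many choices and rescaling of its rows. Nothing is assumed about the size of the trivial component. The main step is a Cauchy theorem for one sector. It implies that $g$ fixes at least $(\ell-1)/2$ simple objects whenever a prime $\ell$, not dividing the order of $g$, ramifies in the field of dimensions. We also show that a fusion category with a fixed-point-free autoequivalence is integral, and we extend the theorems of Thompson, Higman, Rowley and Hartley to weakly group-theoretical categories.
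\end{abstract}

\maketitle

\section*{Introduction}

An automorphism with few fixed points says a great deal about a finite group. If it has no nontrivial fixed point, the group is solvable \cite{Ro}, and it is nilpotent of bounded class when the automorphism has prime order \cite{Th}, \cite{Hi}. If it has bounded order and boundedly many fixed points, the group is solvable up to bounded index \cite{Ha}. In none of these results is the order of the group bounded.

We study the same situation for tensor categories. Let $\ca$ be a fusion category and let a finite group $G$ act on the 2-category ${}_\ca\Mod$. Bernaschini, Galindo and Mombelli \cite{BGM} attach to the action a braided $G$-crossed category $\Ec=\oplus_{g\in G}\Ec_g$, whose trivial component $\Bc$ is the center of $\ca$. The component $\Ec_g$ is the \emph{twisted sector} of $g$, and its rank is the number of simple objects of $\Bc$ fixed by $g$. So an element with few fixed points is an element with a small twisted sector.

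Bruillard, Ng, Rowell and Wang proved that there are finitely many modular categories of a given rank \cite{BNRW}; see \cite{Li} for explicit bounds. Jones, Morrison, Nikshych and Rowell extended this to braided $G$-crossed fusion categories \cite{JMNR}. These theorems need a bound on the rank of $\Bc$. A bound on the rank of one twisted sector is much weaker. It bounds neither the rank of $\Bc$, nor the order of its twist, nor the primes dividing its dimension.

Our main result is that rank-finiteness nevertheless holds sector by sector. Fix an integer $m$ and a finite set of primes $\Sigma$. Let $\Ec$ run over all $G$-modular categories, for all finite groups $G$, and let $g$ run over the elements such that $\Ec_g$ has rank $m$ and the primes dividing the order of $g$ lie in $\Sigma$. We prove that there are only finitely many possibilities for the crossed $S$-matrix of $g$, up to rescaling of rows. In particular the numbers
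$$\frac{\FP(a)^2}{\FP(\Bc)},\qquad a\in\Irr(\Ec_g),$$
belong to a finite set, and the dimensions of \emph{all} objects of $\Bc$ lie in one number field that depends only on $m$ and $\Sigma$. The case $g=1$ is the theorem of \cite{BNRW}.

The strategy of combining a Cauchy theorem with an $S$-unit equation is due to \cite{BNRW}, and the use of congruences for Frobenius--Schur indicators in Cauchy theorems goes back to \cite{KSZ}, \cite{NS1}. Crossed $S$-matrices were studied in \cite{Ki}, \cite{De}, \cite{BBCW}. The new point is a localization. A large prime $\ell$ may divide $\dim\Bc$, but the $\ell$-part of the modular group acts trivially on a small twisted sector. We deduce that the corresponding direct factor of the Grothendieck ring of the equivariantization is reduced modulo $\ell$.

We then turn to the structure of the category itself. Schopieray \cite{Sc} proved that a fusion ring with a fixed-point-free automorphism of prime order is integral, and asked whether it has a nontrivial invertible element. We show that a fusion category with a fixed-point-free autoequivalence of any order is integral. If it is weakly group-theoretical, we show that it is solvable, and nilpotent of bounded class when the order is prime. There is also an analogue of Hartley's theorem. These structure theorems fall short of the general case: we do not remove the weakly group-theoretical hypothesis. Nor do we know whether $\Sigma$ can be dropped from the main theorem.
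\medbreak

Section \ref{s:prelim} collects definitions and the facts on modular categories that we use. In Section \ref{s:modular} we describe the action of the modular group on a twisted sector. The Cauchy theorem is proved in Section \ref{s:cauchy} and the finiteness theorem in Section \ref{s:finite}. Section \ref{s:fpf} contains the structure theorems.

\section{Twisted sectors}\label{s:prelim}

All categories are linear over $\C$. We refer to \cite{EGNO} and \cite{DGNO} for fusion categories, equivariantization and crossed braidings. The dimension of an object $X$ of a spherical category is denoted by $d_X$.

\subsection{$G$-modular categories}

\begin{defi}
A \emph{$G$-modular category} is a faithfully graded braided $G$-crossed fusion category $\Ec=\oplus_{g\in G}\Ec_g$, with a spherical structure preserved by the action, such that $\Bc=\Ec_1$ is nondegenerate.
\end{defi}

The rank of $\Ec_g$ equals the number of $g$-fixed elements of $\Irr(\Bc)$. This holds without a spherical structure; see \cite{Ki} and \cite[Section 3]{JMNR}.

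\begin{exa}
Let $\Do$ be a spherical $G$-graded extension of $\ca$. Then $G$ acts on ${}_\ca\Mod$, and the crossed center $\Zc_G({}_\ca\Mod)$ is the relative center $\Zc_\ca(\Do)$ \cite[Section 6]{BGM}. It is $G$-modular, with trivial component $\Zc(\ca)$ and equivariantization $\Zc(\Do)$ \cite{GNN}.
\end{exa}

\begin{exa}\label{ex:auto}
Let $g$ be a braided autoequivalence of order $n$ of a nondegenerate braided fusion category $\Bc$. Inflation from $\Z/n$ to $\Z/n^2$ is zero on $H^3$, and $H^4(\Z/n^2,\C^\times)=0$. By \cite{ENO1}, $g$ is realized by a generator in a braided $\Z/n^2$-crossed extension of $\Bc$. If $\Bc$ is pseudo-unitary, so is the extension, and its canonical spherical structure makes it $\Z/n^2$-modular. Thus the results of Sections \ref{s:cauchy} and \ref{s:finite} apply to every braided autoequivalence of a pseudo-unitary modular category.
\end{exa}

\begin{exa}\label{ex:small}
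The pointed modular category of a metric group of odd order has the autoequivalence $x\mapsto -x$, whose twisted sector has rank one. For any pseudo-unitary modular category $\Bc_0$, the cyclic permutation of $\Bc_0^{\boxtimes n}$ has a twisted sector of the same rank as $\Bc_0$.
\end{exa}

Suppose that $\Ec_g$ has rank $m$. For $a\in\Irr(\Ec_g)$ put
$$f_a=\dim(\Bc)/d_a^2 .$$
For $X\in\Bc$, let $A_X$ be the matrix of $X\ot-$ in the basis $\Irr(\Ec_g)$. We denote by $\Ac_g\subseteq M_m(\Q)$ the span of these matrices. It is a commutative subalgebra, closed under transposition. The \emph{field of dimensions} of $\Bc$ is
$$F_\Bc=\Q(d_X: X\in\Bc).$$

\subsection{Modular categories}

Let $\Gc$ be a modular category, with Grothendieck ring $K$, unitary $S$-matrix $S$, and $T=\operatorname{diag}(\theta_X)$. The matrix $S$ is symmetric, $\overline{S_{X,W}}=S_{X^*,W}$, and $S_{\uno,W}=d_W/\sqrt{\dim\Gc}$ is real and nonzero. The characters of $K$ are
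$$\chi_W(X)=S_{X,W}/S_{\uno,W},\qquad W\in\Irr(\Gc),$$
and their values are algebraic integers. Let $\tau:K\to\Z$ be the coefficient of $\uno$. The form $(x,y)\mapsto\tau(xy)$ is unimodular. The unitarity of $S$ gives
\begin{equation}\label{eq:tau}
\tau(x)=\sum_W\chi_W(x)\,S_{\uno,W}^2,\qquad \chi_W\Big(\sum_{X\in\Irr(\Gc)}XX^*\Big)=S_{\uno,W}^{-2}.
\end{equation}

Put $\mathfrak s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathfrak d_u=\left(\begin{smallmatrix}u&0\\0&u^{-1}\end{smallmatrix}\right)$. Let $V$ be the Hilbert space with orthonormal basis $[X]$, $X\in\Irr(\Gc)$.

\begin{teo}[\cite{NS2}, {\cite[Theorem II]{DLN}}]\label{t:congr}
There are an integer $N$ and a representation $\rho$ of $\SL_2(\Z/N)$ on $V$, with matrix entries in $\Q(\zeta_N)$, such that $s=\rho(\mathfrak s)$ and $t=\rho(\mathfrak t)$ are multiples of $S$ and $T$ by roots of unity. For $u\in(\Z/N)^\times$, the matrix $\rho(\mathfrak d_u)$ is a signed permutation matrix, and
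$$\sigma_u(s)=\rho(\mathfrak d_u)\,s,$$
where $\sigma_u$ is the automorphism $\zeta_N\mapsto\zeta_N^u$.\qed
\end{teo}

The integer $N$ may be replaced by any of its multiples.

The Frobenius--Schur indicator $\nu_k(X)$ of a simple object is the trace of an operator of order dividing $k$ on $\Hom(\uno,X^{\ot k})$. We extend it linearly to $K\ot\Q$. By \cite[Theorem 7.5]{NS1},
$$\nu_k(X)=\sum_{P,P'}\dim\Hom(P\ot P',X)\,S_{\uno,P}S_{\uno,P'}\,(\theta_P/\theta_{P'})^k .$$
Insert the Verlinde formula $\dim\Hom(P\ot P',X)=\sum_WS_{P,W}S_{P',W}\overline{\chi_W(X)}$. Since duality preserves dimensions and twists, $(ST^{-k}S)_{\uno,W}$ is the conjugate of $(ST^kS)_{\uno,W}$, and the latter does not change if $W$ is replaced by $W^*$. Therefore
\begin{equation}\label{eq:ind}
\nu_k(x)=\sum_W\chi_W(x)\,\big|(ST^kS)_{\uno,W}\big|^2,\qquad x\in K\ot\Q .
\end{equation}

\section{The modular group acting on a twisted sector}\label{s:modular}

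In this section and the next two, $\Ec$ is a $G$-modular category, $g\in G$ has order $n$, and $\Ec_g$ has rank $m$. Discarding the other components, we assume that $g$ generates $G$.

The equivariantization $\Gc=\Ec^G$ is modular \cite[Proposition 4.56]{DGNO}, of dimension $n^2\dim\Bc$. It inherits a grading $\Gc=\oplus_{h\in G}\Gc_h$, and the forgetful functor $\Phi:\Gc\to\Ec$ preserves dimensions. We use for $\Gc$ the notation of the previous section.

\subsection{A decomposition of $V$}
Let $e\in\Rep(G)\subseteq\Gc_1$ be a faithful character. It is an invertible object of order $n$, with $d_e=\theta_e=1$. Up to inversion, $\chi_X(e)$ is the scalar by which the double braiding acts on $e\ot X$. Hence there is a primitive $n$-th root of unity $\zeta$ such that $\chi_X(e)=\zeta^\alpha$ for all simple $X\in\Gc_{g^\alpha}$. Define commuting operators on $V$ by
$$E[X]=[e\ot X],\qquad Q[X]=\chi_X(e)[X].$$
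We have $S_{e\ot X,W}=\chi_W(e)S_{X,W}$, and $\theta_{e\ot X}=\chi_X(e)^{\pm1}\theta_X$ with a sign that depends only on conventions. Since $S$ is symmetric, this means that
\begin{equation}\label{eq:EQ}
SES^{-1}=Q,\quad SQS^{-1}=E^{-1},\quad TET^{-1}=Q^{\pm1}E,\quad TQT^{-1}=Q .
\end{equation}
For $\alpha,\beta\in\Z/n$, let $V(\alpha,\beta)$ be the subspace where $Q=\zeta^\alpha$ and $E=\zeta^\beta$. Call $(\alpha,\beta)$ \emph{primitive} if $\alpha$ and $\beta$ generate $\Z/n$. Set
$$U=\bigoplus_{(\alpha,\beta)\text{ primitive}}V(\alpha,\beta),\qquad \Omega=\bigcup_{\alpha\in(\Z/n)^\times}\Irr(\Gc_{g^\alpha}).$$
Note that $[W]\in U$ for every $W\in\Omega$.

Every $a\in\Irr(\Ec_g)$ is fixed by $g$, because $g(a^*)\ot a\simeq a\ot a^*$ contains $\uno$. So $a$ has $n$ lifts to $\Gc$, which are permuted freely by $e$. Choose one lift $\tilde a$, and put
$$u_a=n^{-1/2}\sum_{j\in\Z/n}[e^j\ot\tilde a].$$

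\begin{lema}\label{l:dim}
The subspace $U$ is stable under $\SL_2(\Z/N)$, and $\dim V(\alpha,\beta)=m$ for every primitive pair.
\end{lema}

\begin{proof}
By \eqref{eq:EQ}, $S$ maps $V(\alpha,\beta)$ onto $V(\beta,-\alpha)$, and $T$ maps it onto $V(\alpha,\beta\mp\alpha)$. These two substitutions generate $\SL_2(\Z/n)$, which permutes the primitive pairs transitively. The vectors $u_a$ form an orthonormal basis of $V(1,0)$.
\end{proof}

\begin{lema}\label{l:trivial}
Let $\ell>2m+1$ be a prime that does not divide $n$, and write $N=\ell^kN'$ with $\ell\nmid N'$. Then the action of $\SL_2(\Z/N)$ on $U$ factors through $\SL_2(\Z/N')$.
\end{lema}

\begin{proof}
Let $\Gamma=\SL_2(\Z/\ell^k)$, regarded as a direct factor of $\SL_2(\Z/N)$. It is generated by the conjugates of the $\ell$-component $\mathfrak t_\ell$ of $\mathfrak t$.

By \eqref{eq:EQ}, $\SL_2(\Z/N)$ acts by conjugation on the group generated by $E$ and $Q$, and $\mathfrak t^n$ acts trivially. The element $\mathfrak t_\ell$ is a power of $\mathfrak t$ of order prime to $n$, so it acts trivially as well. Hence $\rho(\Gamma)$ commutes with $E$ and $Q$, and it preserves each $V(\alpha,\beta)$.

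Suppose that $\Gamma$ acts nontrivially on $V(\alpha,\beta)$ for a primitive pair. Then $\mathfrak t_\ell$ has on this space an eigenvalue $\lambda\neq1$ of $\ell$-power order. For every $u$ prime to $\ell$, the elements $\mathfrak t_\ell$ and $\mathfrak t_\ell^{u^2}$ are conjugate in $\Gamma$. So all the numbers $\lambda^{u^2}$ are eigenvalues. There are at least $(\ell-1)/2>m$ of them, which contradicts Lemma \ref{l:dim}.
\end{proof}

\subsection{The crossed $S$-matrix}
Let $J$ be a set of representatives of the free orbits of $e$ on $\Irr(\Gc_1)$, with $\uno\in J$. The functor $\Phi$ identifies $J$ with the set of $g$-fixed simple objects of $\Bc$.

\begin{defi}
The \emph{crossed $S$-matrix} of $g$ is
$$M_{W,a}=n\,S_{W,\tilde a},\qquad W\in J,\ a\in\Irr(\Ec_g).$$
\end{defi}

A different choice of $J$ rescales the rows by $n$-th roots of unity. Observe that
\begin{equation}\label{eq:M}
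M_{\uno,a}=d_a/\sqrt{\dim\Bc},\qquad M_{W,a}=\chi_{\tilde a}(W)\,M_{\uno,a}.
\end{equation}
The next result is known \cite{Ki}, \cite{De}. We include the short proof.

\begin{prop}\label{p:cross}
The matrix $M$ is unitary of size $m$. The algebra $\Ac_g\ot\C$ has dimension $m$, and its primitive idempotents are the matrices
$$\Pi^W=\big(\overline{M_{W,a}}\,M_{W,b}\big)_{a,b},\qquad W\in J.$$
\end{prop}

\begin{proof}
The vectors $v_W=n^{-1/2}\sum_j\zeta^j[e^j\ot W]$, $W\in J$, form an orthonormal basis of $V(0,-1)$. By \eqref{eq:EQ},
$$Su_a=n^{-1/2}\sum_jQ^jS[\tilde a]=n^{1/2}\sum_{X\in\Irr(\Gc_1)}S_{X,\tilde a}[X]=\sum_{W\in J}M_{W,a}v_W .$$
So $M$ is the matrix of the unitary map $S:V(1,0)\to V(0,-1)$.

Let $Z\in\Gc_1$. Multiplication by $Z$ preserves $V(1,0)$, where its matrix is $A_{\Phi(Z)}$, and $S$ conjugates it to the diagonal operator $[X]\mapsto\chi_X(Z)[X]$. Thus
$$MA_{\Phi(Z)}M^{-1}=\operatorname{diag}(\chi_W(Z))_{W\in J}.$$
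For $W,W'\in J$ we have
$$\sum_{Z\in\Irr(\Gc_1)}S_{Z,W}\overline{S_{Z,W'}}=\frac1n\sum_j\sum_{Z\in\Irr(\Gc)}S_{Z,e^j\ot W}\overline{S_{Z,W'}}=\frac{\delta_{W,W'}}n .$$
Hence the restrictions to $\Gc_1$ of the characters $\chi_W$, $W\in J$, are linearly independent, and $M(\Ac_g\ot\C)M^{-1}$ contains all diagonal matrices. Being commutative, it contains nothing else.
\end{proof}

The idempotent $\Pi^\uno=(d_ad_b/\dim\Bc)_{a,b}$ corresponds to the character $A_X\mapsto d_X$ of $\Ac_g$. Therefore its entries generate $F_\Bc$, and so do the ratios $d_a/d_b$. In particular
\begin{equation}\label{eq:class}
[F_\Bc:\Q]\le m,\qquad f_a\in F_\Bc,\qquad \sum_{a\in\Irr(\Ec_g)}\frac1{f_a}=1 .
\end{equation}

\section{A Cauchy theorem for twisted sectors}\label{s:cauchy}

Our goal in this section is to bound the primes that a twisted sector can see.

\begin{teo}[Cauchy theorem for a twisted sector]\label{t:cauchy}
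Let $\ell>2m+1$ be a prime that does not divide $n$. Then
\begin{itemize}
\item[(i)] $\ell$ is unramified in $F_\Bc$;
\item[(ii)] for every $a\in\Irr(\Ec_g)$, the number $f_a$ is a unit at all primes above $\ell$.
\end{itemize}
\end{teo}

\begin{cor}
If a prime $\ell$ ramifies in $F_\Bc$ and does not divide the order of $g$, then $g$ fixes at least $(\ell-1)/2$ simple objects of $\Bc$.\qed
\end{cor}

\begin{rmk}
The bound is attained for every $\ell\ge5$. In Example \ref{ex:small}, take for $\Bc_0$ the even part of $SU(2)_{\ell-2}$, which has rank $(\ell-1)/2$ and field of dimensions $\Q(\cos 2\pi/\ell)$. The pointed categories of the same example show that a prime as in Theorem \ref{t:cauchy} may divide $\dim\Bc$ and the order of the twist. So the theorem does not follow from the Cauchy theorem of \cite{BNRW} applied to $\Bc$ or to $\Gc$.
\end{rmk}

Fix $\ell$ as in the theorem, and let $N'$ be as in Lemma \ref{l:trivial}.

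\begin{lema}\label{l:Y}
There is a simple object $Y$ of $\Gc$, whose class is invertible in the ring $K$, such that
$$\big|(ST^\ell S)_{\uno,W}\big|^2=\chi_W(YY^*)\,S_{\uno,W}^2\qquad\text{for all }W\in\Omega.$$
\end{lema}

\begin{proof}
The lower left entry of $\mathfrak s\mathfrak t^\ell\mathfrak s=\left(\begin{smallmatrix}-1&0\\ \ell&-1\end{smallmatrix}\right)$ is invertible modulo $N'$. So there are integers $i,j$ and $u\in(\Z/N)^\times$ such that
$$\mathfrak s\mathfrak t^\ell\mathfrak s\equiv\mathfrak t^i\,\mathfrak d_u\,\mathfrak s\,\mathfrak t^j\pmod{N'}.$$
By Lemma \ref{l:trivial}, both sides act in the same way on $[W]$ for $W\in\Omega$. Since $t$ is diagonal and unitary,
$$\big|(ST^\ell S)_{\uno,W}\big|=\big|(\rho(\mathfrak d_u)s)_{\uno,W}\big|,\qquad W\in\Omega.$$
By Theorem \ref{t:congr}, there is a simple object $Y$ such that
$$\sigma_u(s_{\uno,W})=(\rho(\mathfrak d_u)s)_{\uno,W}=\pm s_{Y,W}\qquad\text{for all }W\in\Irr(\Gc).$$
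This gives the formula. It also shows that each algebraic integer $\chi_W(Y)=\pm\sigma_u(s_{\uno,W})/s_{\uno,W}$ has norm $\pm1$. Hence multiplication by $Y$ on $K$ has determinant $\pm1$.
\end{proof}

Let $\varepsilon$ be the idempotent of the group ring $\Z[1/n]\langle e\rangle$ that is supported on the faithful characters of $\langle e\rangle$. Then $\chi_W(\varepsilon)$ equals $1$ for $W\in\Omega$, and $0$ otherwise. Since $\ell\nmid n$, we may consider the direct factor
$$R=\varepsilon\,(K\ot\Z_{(\ell)})$$
of $K\ot\Z_{(\ell)}$. It is a free $\Z_{(\ell)}$-module, its characters are the $\chi_W$ with $W\in\Omega$, and the form $\tau(xy)$ is unimodular on it.

\begin{prop}\label{p:reduced}
The ring $R/\ell R$ is reduced.
\end{prop}

\begin{proof}
For a simple object $X$, the number $\nu_\ell(X)$ is the trace of an operator of order dividing $\ell$ on a space of dimension $\tau(X^\ell)$. So $\tau(X^\ell)\equiv\nu_\ell(X)$ modulo $1-\zeta_\ell$. The map $x\mapsto x^\ell$ is linear on the commutative $\mathbb F_\ell$-algebra $K/\ell K$. Therefore
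$$\tau(x^\ell)\equiv\nu_\ell(x)\pmod{1-\zeta_\ell}\qquad\text{for all }x\in K\ot\Z_{(\ell)}.$$
If $x\in R$, only the terms with $W\in\Omega$ contribute to \eqref{eq:ind}. By Lemma \ref{l:Y} and \eqref{eq:tau}, we get $\nu_\ell(x)=\tau(xYY^*)$. This number lies in $\Z_{(\ell)}$, and so
\begin{equation}\label{eq:frob}
\tau(x^\ell)\equiv\tau(xYY^*)\pmod\ell\qquad\text{for all }x\in R.
\end{equation}

Suppose that $x\in R$ and $x^\ell\in\ell R$. For every $y\in R$, equation \eqref{eq:frob} gives
$$\tau(xyYY^*)\equiv\tau(x^\ell y^\ell)\equiv0\pmod\ell.$$
By unimodularity, $xYY^*\in\ell R$. Since $Y$ and $Y^*$ are invertible in $K$, we conclude that $x\in\ell R$. Thus the Frobenius endomorphism of $R/\ell R$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cauchy}]
(i). Let $u\in(\Z/N)^\times$ with $u\equiv1$ modulo $N'$. The vector $s[\tilde a]$ lies in $U$, so it is fixed by $\rho(\mathfrak d_u)$, by Lemma \ref{l:trivial}. By Theorem \ref{t:congr}, its coordinates are fixed by $\sigma_u$. Hence $s_{\uno,\tilde a}\in\Q(\zeta_{N'})$. The ratios $d_a/d_b=s_{\uno,\tilde a}/s_{\uno,\tilde b}$ generate $F_\Bc$, so $F_\Bc\subseteq\Q(\zeta_{N'})$.
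\medbreak

(ii). By Proposition \ref{p:reduced}, $R/\ell R$ is a product of finite fields. So the form $\operatorname{Tr}_R(xy)$, defined by the trace of the regular representation, is unimodular on $R$. Put $c=\varepsilon\sum_XXX^*$. By \eqref{eq:tau},
$$\operatorname{Tr}_R(xy)=\sum_{W\in\Omega}\chi_W(xy)=\tau(cxy).$$
Since $\tau(xy)$ is unimodular too, $c$ is invertible in $R$. Hence $\chi_{\tilde a}(c)=S_{\uno,\tilde a}^{-2}=n^2f_a$ and its inverse are integral over $\Z_{(\ell)}$.
\end{proof}

\section{Rank-finiteness for a twisted sector}\label{s:finite}

We can now state and prove the main result.

\begin{teo}[Rank-finiteness for a twisted sector]\label{t:main}
Let $m\ge1$ and let $\Sigma$ be a finite set of primes. Consider all $G$-modular categories $\Ec$, for all finite groups $G$, and all $g\in G$ such that $\Ec_g$ has rank $m$ and every prime dividing the order of $g$ is in $\Sigma$.
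\begin{itemize}
\item[(i)] Only finitely many subalgebras $\Ac_g\subseteq M_m(\Q)$ occur. Equivalently, only finitely many crossed $S$-matrices occur, up to rescaling of rows.
\item[(ii)] If the order of $g$ is also fixed, then only finitely many crossed $S$-matrices and finitely many twists $\theta_{\tilde a}$ occur.
\end{itemize}
\end{teo}

Before giving the proof, let us see what this says about the trivial component.

\begin{cor}\label{c:main}
There are a number field $F(m,\Sigma)$ and a finite set $D(m,\Sigma)$ of positive real numbers such that, for all $\Ec$ and $g$ as in Theorem \ref{t:main}:
\begin{itemize}
\item[(i)] $d_X$ and $\FP(X)$ lie in $F(m,\Sigma)$ for all $X\in\Bc$;
\item[(ii)] $\dim(\Bc)/d_a^2$ and $\FP(\Bc)/\FP(a)^2$ lie in $D(m,\Sigma)$ for all $a\in\Irr(\Ec_g)$.
\end{itemize}
For each $d$, only finitely many modular categories $\Bc$ occur for which $\Ec_g$ contains a simple object of Frobenius--Perron dimension at most $d$.
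\end{cor}

\begin{proof}
The numbers $d_X$ and $\FP(X)$ are values of characters of $\Ac_g$, which gives (i). The corresponding idempotents are the orthogonal projections onto the vectors $(d_a)_a$ and $(\FP(a))_a$. Their diagonal entries are the inverses of the numbers in (ii). Under the last hypothesis, $\FP(\Bc)$ is bounded by (ii). This leaves finitely many fusion rings, and we conclude by Ocneanu rigidity \cite[Section 9.1]{EGNO}.
\end{proof}

Taking $g=1$ and $d=1$ we recover the theorem of \cite{BNRW}. By Example \ref{ex:small}, the bound $d$ cannot be omitted when $g\neq1$.

We shall use the following theorem on $S$-unit equations.

\begin{teo}[\cite{Ev}]\label{t:evertse}
Let $F$ be a number field and let $\Sigma'$ be a finite set of rational primes. The equation $x_1+\dots+x_m=1$ has only finitely many solutions with no vanishing subsum in elements $x_i\in F$ that are units at all primes not above $\Sigma'$.\qed
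\end{teo}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i). Let $\Sigma'$ be the union of $\Sigma$ and the set of primes $\ell\le2m+1$. By \eqref{eq:class} and Theorem \ref{t:cauchy}(i), the field $F_\Bc$ has degree at most $m$ and is unramified at all primes outside $\Sigma'$. By Hermite's theorem there are finitely many such fields.

By Theorem \ref{t:cauchy}(ii), the numbers $1/f_a\in F_\Bc$ are units away from $\Sigma'$. Their sum is $1$, and they are positive, so no subsum vanishes. By Theorem \ref{t:evertse} they belong to a finite set. Hence so do the numbers $M_{\uno,a}=\pm f_a^{-1/2}$.

Now let $W\in J$. By \eqref{eq:M},
$$\Pi^W_{a,b}=\overline{\chi_{\tilde a}(W)}\,\chi_{\tilde b}(W)\,M_{\uno,a}M_{\uno,b}.$$
So there is a positive integer $C$, depending only on $m$ and $\Sigma$, such that all the $C\,\Pi^W_{a,b}$ are algebraic integers. The algebra $\Ac_g$ is defined over $\Q$, so the Galois group permutes its $m$ primitive idempotents. These are orthogonal projections, by Proposition \ref{p:cross}. Therefore $C\,\Pi^W_{a,b}$ has degree at most $m$, and all its conjugates have absolute value at most $C$. There are finitely many such algebraic integers. The idempotents $\Pi^W$ determine $\Ac_g$, and each of them determines a row of $M$ up to a scalar.
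\medbreak

(ii). Now $n$ is fixed, and $|\Omega|\le\dim U\le n^2m$. The idempotent $\varepsilon$ has rational coefficients, so the Galois group permutes the characters $\chi_X$, $X\in\Omega$. Thus $\chi_{\tilde a}(W)$ is a cyclotomic integer of degree at most $n^2m$. By (i), the number $|\chi_{\tilde a}(W)|^2=f_a\Pi^W_{a,a}$ belongs to a finite set. Complex conjugation commutes with the automorphisms of a cyclotomic field, so the conjugates of $\chi_{\tilde a}(W)$ are bounded. Hence $\chi_{\tilde a}(W)$ belongs to a finite set, and so does $M$, by \eqref{eq:M}.

The eigenvalues of $t$ on $U$ are permuted by $\lambda\mapsto\lambda^{u^2}$, for $u\in(\Z/N)^\times$. If one of them has order $k$, then $(\Z/k)^\times$ contains at most $n^2m$ squares, which bounds $k$. Finally, $\theta_{\tilde a}$ is the ratio of the eigenvalues of $t$ on the vectors $[\tilde a]$ and $v_\uno$ of $U$.
\end{proof}

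\begin{rmk}
If $F_\Bc=\Q$, the fields in the proof do not vary, and \eqref{eq:class} is analogous to the twisted class equation of a finite group. In general the degree bound in \eqref{eq:class} is elementary, but it controls neither the discriminant of $F_\Bc$ nor the units that occur in the $f_a$. This is where Theorem \ref{t:cauchy} is needed.
\end{rmk}

\section{Fixed-point-free actions}\label{s:fpf}

An autoequivalence is \emph{fixed-point-free} if $\uno$ is the only simple object that it fixes. Its \emph{order} is its order up to tensor isomorphism. No spherical structure is assumed in this section. We refer to \cite{ENO2} for weakly group-theoretical and solvable fusion categories, and to \cite{GN} for nilpotent ones.

If $\Rep(H)$ is a Tannakian subcategory of a nondegenerate braided fusion category $\Bc$, we write $\Bc^0_H$ for the de-equivariantization of its centralizer. This category is nondegenerate, and $\Bc$ is the equivariantization of a braided $H$-crossed extension of it. Let $h(p)$ be Higman's bound for the class of a nilpotent group with a fixed-point-free automorphism of prime order $p$ \cite{Hi}.

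\begin{teo}\label{t:wgt}
Let $\Bc$ be a weakly group-theoretical nondegenerate braided fusion category. Let $g$ be a braided autoequivalence of order $n$ that fixes $m$ simple objects.
\begin{itemize}
\item[(i)] There is a $g$-stable Tannakian subcategory $\Rep(\bar H)\subseteq\Bc$, with $|\bar H|$ bounded in terms of $n$ and $m$, such that $\Bc^0_{\bar H}$ is solvable.
\item[(ii)] If $m=1$, then $\Bc$ is solvable.
\item[(iii)] If $m=1$ and $n$ is prime, then $\Bc$ is nilpotent of class at most $3h(n)$.
\end{itemize}
\end{teo}

Through the crossed center, this has a consequence for categories without a braiding.

\begin{cor}\label{c:fpf}
Let $\ca$ be a fusion category with a fixed-point-free tensor autoequivalence $g$. Then $g$ is fixed-point-free on $\Zc(\ca)$, and $\ca$ is integral. If $\ca$ is weakly group-theoretical, then it is solvable. If moreover $g$ has prime order $p$, then $\ca$ is nilpotent of class at most $3h(p)$.
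\end{cor}

\begin{proof}
As in Example \ref{ex:auto}, $g$ is induced by a generator of a finite cyclic group $G$ that acts on $\ca$. Let $\Do=\ca\rtimes G$ and $\Ec=\Zc_\ca(\Do)$. Denote by $\gamma\in\Do_g$ the invertible object that implements $g$, and by $I:\Do\to\Ec$ the left adjoint of the forgetful functor. The object $I(\gamma)\in\Ec_g$ has underlying object
$$\bigoplus_{X\in\Irr(\ca)}X\ot\gamma\ot X^*\simeq\bigoplus_{X\in\Irr(\ca)}X\ot g(X)^*\ot\gamma .$$
By hypothesis $\gamma$ occurs here exactly once, so $I(\gamma)$ is simple. Moreover
$$\FP(I(\gamma))^2=\FP(\ca)^2=\FP(\Ec_g).$$
Thus $\Ec_g$ has rank one, and $g$ is fixed-point-free on $\Zc(\ca)$.

For $Z\in\Zc(\ca)$, the object $Z\ot I(\gamma)$ is a sum of $\FP(Z)$ copies of $I(\gamma)$. So $\Zc(\ca)$ is integral, and so is its quotient $\ca$. The remaining assertions follow from Theorem \ref{t:wgt} applied to $\Zc(\ca)$, because solvability and nilpotency of a given class pass to quotients \cite{ENO2}, \cite{GN}.
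\end{proof}

\subsection{A stable Tannakian subcategory}
We use the following theorem of Natale \cite{Na}. A weakly group-theoretical braided fusion category with no nontrivial Tannakian subcategory is either pointed, or the product of a pointed category and an Ising category. We need a version that is compatible with autoequivalences. A canonical Tannakian subcategory is also studied in \cite{GrN}.

\begin{lema}\label{l:core}
Let $\Do$ be a weakly group-theoretical nondegenerate braided fusion category. Suppose that no nontrivial Tannakian subcategory of $\Do$ is stable under all braided autoequivalences. Then $\Do$ is either pointed, or the product of a pointed category and an Ising category.
\end{lema}

\begin{proof}
Consider the Tannakian subcategories of the form $\Rep(H)$, with $H$ a nonabelian simple group. Two distinct ones intersect trivially. So if $X$ and $X'$ are simple objects, one in each, then $X\ot X'$ is simple and the double braiding acts on it by a scalar. Hence $X$ centralizes $X'\ot X'^*$. These products generate the second subcategory, so the two subcategories centralize each other. Therefore all of them together generate a Tannakian subcategory, which is stable under all braided autoequivalences. It follows that there are none.

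Let $(L,q)$ be the group of invertible objects of $\Do$ with its quadratic form, and let $L^\perp$ be the radical of the associated bilinear form $b$. The restriction of $q$ to $L^\perp$ is a character with values $\pm1$. Its kernel spans a stable Tannakian subcategory, so it is trivial. Thus $L^\perp$ is either trivial, or generated by an element $z$ of order two with $q(z)=-1$. In the second case $z\notin2L$, since $z=2y$ would give $q(z)=b(y,z)=1$. In both cases $L^\perp$ is a direct summand of $L$.

A complement of $L^\perp$ spans a nondegenerate pointed subcategory $\mathcal P$, and $\Do\simeq\mathcal P\boxtimes\mathcal P'$. The group of invertible objects of $\mathcal P'$ is $L^\perp$. Hence $\mathcal P'$ contains no Tannakian subcategory $\Rep(H)$ with $H$ simple, abelian or not, and so it contains no nontrivial Tannakian subcategory at all. Natale's theorem applies to $\mathcal P'$.
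\end{proof}

\subsection{Proof of Theorem \ref{t:wgt}}
Let $\Tc=\Rep(H)$ be maximal among the $g$-stable Tannakian subcategories of $\Bc$, and put $\Do=\Bc^0_H$. The centralizer of $\Tc$ is $\Tc'\simeq\Do^H$.

The autoequivalence $g$ sends the regular algebra $\mathcal O(H)\in\Tc$ to an isomorphic algebra. The choice of an isomorphism gives an automorphism $\psi$ of $H=\operatorname{Aut}(\mathcal O(H))$, and a braided autoequivalence $\tilde g$ of $\Do$ that intertwines the action of each $x\in H$ with that of $\psi(x)$. The pair $(\tilde g,\psi)$ induces $g$ on $\Do^H$. Since $g^n\simeq\operatorname{Id}$, there is $x_0\in H$ such that $\tilde g^n$ is the action of $x_0$ and $\psi^n$ is conjugation by $x_0$.

If a nontrivial Tannakian subcategory of $\Do$ were stable under all braided autoequivalences, its equivariantization would be a $g$-stable Tannakian subcategory larger than $\Tc$. So Lemma \ref{l:core} applies to $\Do$. In particular $\Do$ is solvable.

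Recall that the number of irreducible characters of a finite group that are fixed by an automorphism $\psi$ equals the number of orbits of the twisted conjugation $y\mapsto xy\psi(x)^{-1}$.
\medbreak

(i). Let $H_0$ be the solvable radical of $H$, and put $\bar H=H/H_0$. The subcategory $\Rep(\bar H)$ is $g$-stable, and $\bar H$ has at most $m$ twisted conjugacy classes. One of them has at least $|\bar H|/m$ elements. Composing $\psi$ with conjugation by one of these elements, we get an automorphism $\varphi$ of $\bar H$ with at most $m$ fixed points.

The power $\varphi^n$ is conjugation by some $y\in\bar H$. Since $\bar H$ has trivial center, $\varphi(y)=y$. So $y$ has order at most $m$, and $\varphi$ has order at most $nm$. By Hartley's theorem \cite{Ha}, a finite group with an automorphism of bounded order and with boundedly many fixed points has a solvable normal subgroup of bounded index. The solvable radical of $\bar H$ is trivial, so $|\bar H|$ is bounded in terms of $n$ and $m$.

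The category $\Bc^0_{\bar H}$ is an $H_0$-equivariantization of an $H_0$-extension of $\Do$. It is solvable by \cite[Proposition 4.5]{ENO2}.
\medbreak

(ii). If $m=1$, then $H$ has a single twisted conjugacy class, so $\psi$ is fixed-point-free. By Rowley's theorem \cite{Ro}, $H$ is solvable. Thus $\bar H=1$ in the proof of (i).
\medbreak

(iii). The twisted sector of $g$ has rank one, so $\Bc$ is integral, as in the proof of Corollary \ref{c:fpf}. Hence $\Do$ is integral, and it is pointed by Lemma \ref{l:core}. Let $L$ be its group of simple objects. The pair $(\tilde g,\psi)$ defines an automorphism $\alpha$ of $L\rtimes H$.

\begin{claim}
The automorphism $\alpha$ is fixed-point-free, and $\alpha^n=1$.
\end{claim}

\begin{proof}[Proof of Claim]
We know that $\psi$ is fixed-point-free. Suppose that $\tilde g$ fixes $z\in L$. Then $\psi$ preserves the stabilizer $H_z$. The objects of $\Do^H$ supported on the orbit of $z$ are the modules over a twisted group algebra $\oplus_{x\in H_z}\C w_x$. The autoequivalence $g$ acts on them through an algebra automorphism that maps $\C w_x$ onto $\C w_{\psi(x)}$. This automorphism has trace $1$, so it preserves some simple factor of the algebra. Hence $g$ fixes a simple object supported on the orbit of $z$. That object is $\uno$, and $z$ is trivial. So $\alpha$ is fixed-point-free.

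Consequently $y\mapsto y^{-1}\alpha(y)$ is surjective, and $\alpha$ is fixed-point-free on the quotient of $L\rtimes H$ by its center. The power $\alpha^n$ is conjugation by $x_0$. It commutes with $\alpha$, so the image of $x_0$ in this quotient is fixed. Therefore $x_0$ is central.
\end{proof}

By the theorems of Thompson \cite{Th} and Higman \cite{Hi}, the group $L\rtimes H$ is nilpotent of class at most $h=h(n)$. For a fusion category $\mathcal K$, put $\mathcal K^{(0)}=\mathcal K$ and $\mathcal K^{(i+1)}=(\mathcal K^{(i)})_{\rm ad}$. Since $H$ has class at most $h$, the category $\Tc^{(h)}$ is trivial.

Put $L_0=L$ and $L_{i+1}=[L_i,H]$, so that $L_h$ is trivial. Let $\Do_i\subseteq\Do$ be spanned by $L_i$. The category $\Do_i^H$ is graded by $L_i/L_{i+1}$, with trivial component $\Do_{i+1}^H$. Hence $(\Tc')^{(h)}\subseteq\Tc$.

Finally, for every fusion subcategory $\mathcal K\subseteq\Bc$ we have $((\mathcal K_{\rm ad})')_{\rm ad}\subseteq\mathcal K'$, by \cite[Proposition 3.25]{DGNO}. Starting from $\Bc=(\Tc^{(h)})'$ and applying this $h$ times, we get $\Bc^{(h)}\subseteq\Tc'$. Altogether, $\Bc^{(3h)}$ is trivial.\qed

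\end{document}
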